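\documentclass[twocolumn,aps,prd,amsfonts,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Coupling-independent unitarity limits on the top-BESS model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The discovery of the 125~GeV Higgs boson has not settled whether new strong
interactions stand behind electroweak symmetry breaking. If they do, a vector
triplet should be among their lightest bound states. An effective Lagrangian for
such a triplet is useful only if it remains valid up to an energy $\Lambda$ well
above the triplet mass $M_V$.

The \textit{top-BESS model} (tBESS) of Gintner, Jur\'a\v{n}, and Melo~[1,2] is a
Lagrangian of this kind. It has the bosonic sector of the BESS model~[3], built on
hidden local symmetry (HLS)~[4], and couples the triplet directly to the third quark
generation. In~[1,2], $\Lambda$ was found for the Higgsless model from the scattering
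of longitudinal $W$ and $Z$ bosons, represented by the Goldstone bosons $\pi$. The
Higgs boson was included in~[5], and the channels $\pi\pi\to Vh,\,VV$ were studied
in~[6]. All these constraints are evaded if the Higgs boson is Standard Model (SM)
like, does not couple to the triplet, and the HLS coupling $g''$ is large. The work
closest to ours is that of Falkowski \textit{et al.}~[7]. Their numerical analysis of
the Higgsless model included the $J=0$ wave of $\pi V\to\pi V$, expanded in $M_V^2/s$,
and allowed $\Lambda\approx4$~TeV at $M_V\approx2$~TeV.

Here we derive limits that no choice of couplings can evade. For \textit{all} values
of $g''$, of the Higgs couplings, and of the fermion parameters $b_{L,R}$,
$\lambda_{L,R}$, $p$, the tree-level unitarity cutoff satisfies
\begin{align}
\Lambda&<M_V+1.02~\text{TeV} && \text{if } M_V\geq2.45~\text{TeV},\label{heavy}\\
\Lambda&<3.9~\text{TeV} && \text{if } M_V<2.45~\text{TeV}.\label{light}
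\end{align}
As $M_V\to\infty$, the largest $\Lambda-M_V$ allowed by two-body boson scattering
tends to exactly
\begin{equation}
k_*=\sqrt{8\pi/3}\;v\approx0.71~\text{TeV},\label{kstar}
\end{equation}
where $v=246$~GeV. We also obtain limits on the mass. For example,
$\Lambda\geq2M_V$ requires $M_V<1.81$~TeV. The method is to calculate
$\pi V\to\pi V$ exactly in $M_V$, including transverse polarizations, and to combine
the isospin channels so that the free parameters drop out.

As in~[2,6,7], we use the Equivalence theorem and set $g=g'=0$. As in~[6,7], an
external $V$ is treated as a narrow state. In the unitary gauge of the HLS the
relevant terms of the Lagrangian~[2,5] are
\begin{align}
\mathcal L={}&-\tfrac14\vec V_{\mu\nu}^{\,2}
 +\tfrac12F(h)(\partial_\mu\vec\pi)^2\nonumber\\
&+\tfrac12M_V^2G(h)\Big(\vec V_\mu
 +\frac{\vec\pi\times\partial_\mu\vec\pi}{g''v^2}\Big)^2+O(\pi^4).\label{lag}
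\end{align}
Here $\vec V_{\mu\nu}=\partial_\mu\vec V_\nu-\partial_\nu\vec V_\mu
+g_V\vec V_\mu\times\vec V_\nu$, $g_V=g''/2$, and $M_V^2=\alpha g_V^2v^2$ with
$\alpha>0$. The functions $F=1+2a_Vh/v+\ldots$ and $G=1+2a_\rho h/v+\ldots$ are
arbitrary. The model of~[1] has $F=G=1$. The $V\pi\pi$ coupling is
$g_\pi=\alpha g_V/2$, so
\begin{equation}
g_Vg_\pi=\frac{M_V^2}{2v^2},\qquad 4g_\pi^2=\frac{\alpha M_V^2}{v^2}.\label{prod}
\end{equation}
Thus the $V$ exchange between $\pi$ and $V$ is fixed by the mass alone. Near threshold
it is the Weinberg--Tomozawa interaction~[8], which in hadron physics is known to be
strong enough to generate axial resonances~[9].

We adopt the criterion of~[2,7]: no eigenvalue of the tree-level partial wave matrix
$a$, phase space included, may exceed 1 in modulus. It gives $4\sqrt\pi v=1.744$~TeV
for the Higgsless SM. We need only its consequence
\begin{equation}
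|\mathrm{Re}\,\langle\psi|a|\psi\rangle|\leq1\label{crit}
\end{equation}
for normalized states $\psi$. Additional open channels cannot weaken~(\ref{crit}).
Fermions do not enter bosonic tree amplitudes, so our limits hold for any fermion
couplings. The isolated singularities at $s=M_V^2$ and $s=2M_V^2$, which the width
smooths out, are not counted as violations.

Consider $\pi(p_1)V(k_1,\epsilon_1)\to\pi(p_2)V(k_2,\epsilon_2)$ in the center-of-mass
frame, with momentum $k$, triplet energy $E$, and $z=\cos\theta$. Unless units are
displayed, we set $M_V=1$. With $\sigma=s-1$ and the phase space factor
$\beta=\sigma/s$,
\begin{gather*}
4k^2=\beta\sigma,\qquad E^2=1+k^2,\qquad 2kE=2k^2+\beta,\\
t=-2k^2(1-z),\qquad -u=2k^2z+2kE-1.
\end{gather*}
There is no $\pi\pi VV$ vertex in~(\ref{lag}). The four diagrams are $V$ exchange in
the $t$ channel, $\pi$ exchange in the $u$ and $s$ channels, and $h$ exchange in the
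$t$ channel. For total isospin $I$ they give, in this order,
\begin{equation}
v^2\mathcal M^I=\frac{\kappa_I\,\mathcal N}{2(1-t)}
-\frac{\alpha\mu_I\,\mathcal U}{u}-\frac{\alpha\nu_I\,\mathcal S}{s}+\mathcal H.
\label{amp}
\end{equation}
For real polarization vectors and $P=p_1+p_2$,
\begin{align*}
\mathcal N={}&-(s-u)\,\epsilon_1\!\cdot\!\epsilon_2
 +2(P\!\cdot\!\epsilon_2)(k_2\!\cdot\!\epsilon_1)\\
&+2(P\!\cdot\!\epsilon_1)(k_1\!\cdot\!\epsilon_2),\\
\mathcal U={}&(p_2\!\cdot\!\epsilon_1)(p_1\!\cdot\!\epsilon_2),\qquad
\mathcal S=(p_1\!\cdot\!\epsilon_1)(p_2\!\cdot\!\epsilon_2),\\
\mathcal H={}&2a_Va_\rho\,(\epsilon_1\!\cdot\!\epsilon_2)\,t/(t-M_h^2).
\end{align*}
For $\pi^aV^c\to\pi^bV^d$ the first three diagrams carry the isospin tensors
$\varepsilon^{abe}\varepsilon^{cde}$, $\varepsilon^{ade}\varepsilon^{bce}$, and
$\varepsilon^{ace}\varepsilon^{bde}$. Their eigenvalues for $I=(0,1,2)$ are
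\[
\kappa=(2,1,-1),\quad \mu=(-2,1,1),\quad \nu=(0,2,0).
\]
The proofs of~(\ref{heavy}) and~(\ref{light}) use only the fact that $\mathcal H$ is
independent of $I$. Hence $h$ may be replaced in them by any number of singlets of
any masses, coupled as in~(\ref{lag}).

Let $L$, $\parallel$, and $\perp$ denote the longitudinal polarization and the
transverse ones in and normal to the scattering plane. With the final polarization
written first, the nonzero components are
\begin{align*}
\mathcal N_{LL}&=2\sigma+t-\frac{\sigma^2-4}{\sigma}\,t
 -\frac{(\sigma+2)^2}{2\sigma^2}\,t^2,\\
\mathcal N_{\perp\perp}&=2\sigma+t,\\
\mathcal N_{\parallel\parallel}&=(2\sigma+t)z+4k^2\sin^2\theta,\\
\mathcal N_{L\parallel}&=-\mathcal N_{\parallel L}=(4k-Et)\sin\theta,\\
\mathcal U_{LL}&=k^2(k+Ez)^2,\qquad
 \mathcal U_{\parallel\parallel}=-k^2\sin^2\theta,\\
\mathcal U_{L\parallel}&=-\mathcal U_{\parallel L}=k^2(k+Ez)\sin\theta,\\
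\mathcal S_{LL}&=k^2s.
\end{align*}

We apply~(\ref{crit}) to two states. The first is the longitudinal $J=0$ state. For
the second, fix a unit vector $\vec e$ and let $\vec n$ be the direction of $V$. The
wave function has the longitudinal component $\vec e\cdot\vec n$ and the transverse
part $E[\vec e-(\vec e\cdot\vec n)\vec n]$. It rotates like $\vec e$, so it has $J=1$,
and its squared norm is $(3+2k^2)/3$. Expectation values do not depend on $\vec e$, and
we may average over it. With $\langle\cdots\rangle=\frac12\int_{-1}^1dz\cdots$, the
expectation values of an amplitude $X$ in the two states are
\[
[X]_0=\langle X_{LL}\rangle,\qquad [X]_1=\langle\widehat X\rangle/(3+2k^2),
\]
where
\[
\widehat X=zX_{LL}+E^2(X_{\perp\perp}+zX_{\parallel\parallel})
 +2E\sin\theta\,X_{L\parallel}.
\]
The weight $E$ is chosen to cancel the terms cubic in $z$:
\begin{align*}
\widehat{\mathcal N}&=2\sigma(3+2k^2)+(3+2kE)\,t-t^2/2,\\
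\widehat{\mathcal U}&=k^2\,[(1+2k^2)z+2kE].
\end{align*}
Also $[\mathcal S]_1=0$. The partial waves
$a^I_J=\beta\,\mathrm{Re}[\mathcal M^I]_J/16\pi$ are therefore
\begin{equation}
a^I_J=r\,(\kappa_IT_J+\alpha\mu_IU_J-\alpha\nu_I\beta k^2\delta_{J0})+H_J.\label{pw}
\end{equation}
Here $r=M_V^2/16\pi v^2$, $T_J=\frac\beta2[\mathcal N/(1-t)]_J$,
$U_J=-\beta\,\mathrm{Re}[\mathcal U/u]_J$, and $H_J$ is the Higgs term.

After polynomial division only two integrals remain,
\[
\Big\langle\frac1{1-t}\Big\rangle=\frac{\ell}{4k^2}\equiv\eta,\qquad
\mathrm{Re}\,\Big\langle\frac1{-u}\Big\rangle=\frac{\ell'}{4k^2},
\]
with $\ell=\ln(1+4k^2)$ and $\ell'=\ln|\sigma^2-1|$. For $s>2$ the exchanged pion can
be on shell, and the real part is the principal value. We find
\begin{align}
T_1&=\ell-\frac{\beta B}2,\quad
 B=\frac{(\frac52+2kE)(1-\eta)+k^2}{3+2k^2},\label{T1}\\
U_1&=\frac{\beta\,(1+2k^2+\ell'/\sigma^2)}{2(3+2k^2)},\label{U1}\\
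T_0&=\frac\beta2\Big[\frac{3s}4-2-\frac1{4s}-\frac2\sigma+\frac2{\sigma^2}\nonumber\\
&\qquad\quad+\Big(1+\frac3{2\sigma}+\frac5{2\sigma^2}
 -\frac2{\sigma^4}\Big)\ell\,\Big],\label{T0}
\end{align}
and $U_0=\beta k^2\gamma$, where
\begin{equation}
\gamma=\frac12-\frac1{\sigma^2}+\frac4{\sigma^3}+\frac4{\sigma^4}
+\frac{(\sigma-2)^2(\sigma+1)^2}{\sigma^6}\,\ell'.\label{gam}
\end{equation}
There are two checks at large $s$. The bracket in~(\ref{T0}) becomes $3s/4-2+\ln s$, as
in Eq.~(3.12) of~[7]. For $\alpha=1$ and no Higgs boson,
$a_0^I\to rs\,(\frac12,0,-\frac14)$. This is the result for two independent sigma
models with decay constants $\sqrt2v$, to which the model then reduces.

The free parameters can now be eliminated. By~(\ref{pw}), for any number $c$,
\begin{align*}
&a_1^1-a_1^2=2rT_1,\\
&a_J^0-a_J^2=3r(T_J-\alpha U_J),\\
&2a_0^0-3c\,a_0^1-(2-3c)\,a_0^2\\
&\qquad\qquad=6r\,[(1-c)T_0+\alpha\beta k^2(c-\gamma)].
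\end{align*}
Since $|a^I_J|\leq1$, we obtain three \textit{unitarity conditions}:
\begin{align}
rT_1&\leq1,\label{A}\\
r(T_J-\alpha U_J)&\leq2/3,\label{B}\\
r(1-c)T_0&\leq2/3,\label{C}
\end{align}
the last one for any $c$ with $\max(0,\gamma)\leq c\leq2/3$. None of them involves
the Higgs sector. Conditions~(\ref{A}) and~(\ref{C}) involve no coupling at all.

To prove~(\ref{heavy}), take $1<s<2$, so that $k^2<1/8$ and $\beta<1/2$. Then
$\ell'\leq-\sigma^2-\sigma^4/2$ and $2k^2<\sigma^2/2$, which gives $U_1<0$.
Thus~(\ref{B}) implies, for every $\alpha$,
\begin{equation}
rT_1\leq2/3\qquad(1<s<2).\label{D}
\end{equation}
By convexity $\eta\geq1/(1+2k^2)$. Inserting $1-\eta\leq2k^2\eta$ and
$k^2\leq k^2(1+2k^2)\eta$ in~(\ref{T1}), we get
\[
B\leq2k^2\eta\Big(1+\frac{k^2+\beta}{3+2k^2}\Big)\leq2.4\,k^2\eta,
\]
because the fraction is at most $5/26$. Consequently,
\begin{equation}
T_1\geq4k^2\,\frac{1-0.3\beta}{1+2k^2}\geq0.68\cdot4k^2.\label{low}
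\end{equation}
In physical units, (\ref{D}) now requires $k\leq k_*/\sqrt{0.68}<0.864$~TeV. If
$M_V\geq2.45$~TeV, the momentum $k=0.864$~TeV lies in the assumed range
$k<M_V/\sqrt8$, so unitarity fails there. The corresponding energy is
$k+\sqrt{k^2+M_V^2}\leq M_V+k+k^2/2M_V<M_V+1.02$~TeV.

For $M_V\to\infty$ the first inequality in~(\ref{low}) gives
$\Lambda-M_V\leq k_*[1+O(v/M_V)]$. To see that $k_*$ is optimal, neglect $M_h$ and
choose $F=(1+h/v)^2$ and $G=1+2a_\rho h/v$ with $a_\rho=k_*/2M_V$. Let $\alpha\to0$ at
fixed $M_V$. Below $2M_V$ the two-boson channels are $\pi\pi$, $\pi h$, $hh$, $hV$, and
$\pi V$. The amplitudes among the first three vanish, as in the SM with a massless
Higgs boson. Those with one external $V$ are $O(\sqrt\alpha)$, and $\pi V\to hV$ is
forbidden by the symmetry $\vec\pi\to-\vec\pi$. In $hV\to hV$ the leading terms of the
$s$- and $u$-channel $V$ exchanges cancel. This leaves an amplitude of order
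$a_\rho^2M_V^2/v^2=O(1)$, whose partial waves vanish with $\beta\approx2k/M_V$.

In $\pi V\to\pi V$ only the spin-independent, isotropic part of~(\ref{amp}) survives
as $M_V\to\infty$. Its partial waves, in physical units, tend to
\[
a^I=\frac{2\kappa_Ik^2-kk_*}{3k_*^2}.
\]
All three lie inside $(-1,1)$ for $k<k_*$. This proves~(\ref{kstar}).

To prove~(\ref{light}), let $M_V<2.45$~TeV and take the energy $3.9$~TeV. Then $rs>5$
and $s>2.5$. We show that either~(\ref{A}) or~(\ref{C}) is violated.

For $2.5\leq s\leq7$ it suffices to have $T_1>s/5$, that is, $\ell-s/5>\beta B/2$. The
left side is concave, since $\ell=\ln q$ with $q=s-1+1/s$ and
$qq''\leq2/s^2<q'^2$. The right side is increasing. Indeed,
\[
B=1-\eta+\frac{k^2+d}{3+2k^2},\qquad d=(\beta-\tfrac12)(1-\eta),
\]
where $\beta$, $k^2$, $1-\eta$, and $d$ increase with $s$, and $0<d<1/2$. At
$s=2.5$, $2.8$, $3.5$, $5$, $7$ the left side exceeds
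\[
0.141,\quad0.208,\quad0.324,\quad0.435,\quad0.415.
\]
At the last four of these points the right side is below
\[
0.139,\quad0.202,\quad0.305,\quad0.395.
\]
On each of the four intervals the minimum of the left side thus exceeds the maximum of
the right side, and~(\ref{A}) is violated.

For $s\geq7$ we have $\ell>1.81$ and $\beta\geq6/7$. In~(\ref{T0}) the term
$3\ell/2\sigma$ outweighs $1/4s+2/\sigma$. The bracket therefore exceeds $3s/4-0.19$,
and $T_0>0.309\,s$. In~(\ref{gam}) the three pure powers of $\sigma$ have a negative
sum, so
\[
\gamma<\frac12+\frac{2(\sigma-2)^2(\sigma+1)^2\ln\sigma}{\sigma^6}.
\]
The last term decreases for $\sigma\geq6$, since its logarithmic derivative is below
$(3+2+1-6)/\sigma=0$. Its value at $\sigma=6$ gives $\gamma<0.561$. With $c=0.561$ we
have $r(1-c)T_0>0.678$, which violates~(\ref{C}). This proves~(\ref{light}).

The limits become stronger when the Higgs coupling $a_V$ is known. The $I=J=0$ wave of
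$\pi\pi\to\pi\pi$ in the Higgsless model is $r(s-\alpha\varphi)$, see Eq.~(3.6)
of~[7], where
\[
\varphi=\frac{3s}4+\frac12-\Big(1+\frac1{2s}\Big)\ln(1+s).
\]
For $s>M_h^2$ a single Higgs boson adds
\[
-\frac{ra_V^2}2\Big[\frac{3s^2}{s-M_h^2}
-2\Big\langle\frac{t^2}{M_h^2-t}\Big\rangle\Big]\leq-ra_V^2s.
\]
Hence $r(\alpha\varphi-\delta s)\leq1$, with $\delta=1-a_V^2$. When $U_J$ and $\varphi$
are positive, this eliminates $\alpha$ from~(\ref{B}):
\begin{equation}
r\Big(T_J-\frac{\delta sU_J}{\varphi}\Big)\leq\frac23+\frac{U_J}{\varphi}.\label{E}
\end{equation}

Evaluated at $s=w^2$, our conditions bound the mass of any triplet with
$\Lambda\geq wM_V$. These \textit{mass limits} are listed in Table~\ref{tab}. For
instance, the 1~TeV benchmark of~[1], supplemented with a SM-like Higgs boson, cannot
remain unitary up to 3~TeV for any $g''$. In the Higgsless model
$a_1^0+2a_1^1=4rT_1$, so $rT_1\leq3/4$. There $\Lambda\geq2M_V$ requires
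$M_V\leq1.56$~TeV, which removes the point $\Lambda\approx4$~TeV, $M_V\approx2$~TeV
of~[7].

\begin{table}[h]
\caption{\label{tab} Upper limits on $M_V$ in TeV, rounded up, implied by
$\Lambda\geq wM_V$. The column ``any'' holds for every Higgs sector of the
form~(\ref{lag}). Its entries follow from~(\ref{D}), (\ref{A}), (\ref{A}),
and~(\ref{C}) with $c=\gamma\approx0.539$. The last two columns follow
from~(\ref{E}).}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$w$ & $J$ & $T_J$ & $U_J$ & $\varphi$ & any & $a_V^2\geq0.9$ & $a_V^2\geq1$\\
\hline
1.25 & 1 & 0.1661 & $<0$   & --    & 3.50 & --   & --  \\
1.5  & 1 & 0.4450 & 0.0812 & 0.747 & 2.62 & 2.37 & 2.31\\
2    & 1 & 0.9381 & 0.2142 & 1.689 & 1.81 & 1.65 & 1.61\\
3    & 0 & 3.142  & 0.852  & 4.819 & 1.19 & 0.93 & 0.91\\
\end{tabular}
\end{ruledtabular}
\end{table}

These limits can be compared with the LHC exclusion limits for the tBESS benchmarks in
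Table~1 of~[10]. Apart from small windows below 1.3~TeV, masses are excluded there up
to at least 2.63~TeV for $12\leq g''\leq23$, and up to at least 2.28~TeV for $g''=24$
and $25$. No mass above these values is compatible with $\Lambda\geq2M_V$.

Even the milder requirement $\Lambda\geq1.5M_V$ used in~[2] fails for them. For
$g''\leq23$ this follows from Table~\ref{tab}. For $g''\geq24$, inserting
$\alpha=64\pi r/g''^2$ in~(\ref{B}) gives $r(0.445-0.0284\,r)\leq2/3$. Together
with~(\ref{A}) this means $M_V\leq2.26$~TeV. For the weakest LHC limits the margin in
this second comparison is only about one percent, which is less than the corrections
we have neglected.

The $\pi V$ channel also restricts the fermion sector. The low-energy limits of~[1]
constrain $b_L-2\lambda_L$ and leave $b_L$ itself free. In the Lagrangian of~[2] the
left isospin current $\vec j^{\,\mu}$ of the top-bottom doublet couples to
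$b_Lg_V\vec V_\mu+g_A\partial_\mu\vec\pi/v$, up to sign conventions, with
$g_A=1-b_L+2\lambda_L$. If quark masses are neglected, a pion-dependent isospin
rotation of the doublet removes the derivative coupling. The process
$q\bar q\to\pi V$ is then given by the single contact term
$\pm(b_Lg_Ag_V/v)\,\vec j^{\,\mu}\cdot(\vec\pi\times\vec V_\mu)$.

In the $I=J=1$ wave the spinors contribute a factor $\sqrt{2s}$, the color singlet
$\sqrt3$, the isospin states 1, and the three helicities of $V$ together
$\sqrt{2+E^2}$. The projection contributes $\sqrt\beta/48\pi$. No matrix element of $a$
may exceed 1, so
\begin{equation}
|b_Lg_A|\,g''\leq\frac{96\pi v}{M_V\sqrt{6\sigma(3+k^2)}}.
\end{equation}
For $\Lambda\geq2M_V$ this gives $|b_Lg_A|\,g''\leq9.3~\text{TeV}/M_V$. The direction
$b_L=2\lambda_L$, along which $g_A=1$, is therefore bounded.

We close with the scope of these results. They concern tree amplitudes of the
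leading-order Lagrangian and mark the loss of perturbative control. If 1 is replaced by
$1/2$ in~(\ref{crit}), all energies in~(\ref{heavy})--(\ref{kstar}) and
Table~\ref{tab} are divided by $\sqrt2$. Only the constant $k_*$ has been shown to be
optimal, and at finite $M_V$ other channels may lower $\Lambda$ further. To raise it,
the bosonic sector itself must be changed, for example by adding an axial triplet or by
giving up its left-right symmetry.\\

\noindent REFERENCES \\
$[1]$ M.~Gintner, J.~Jur\'a\v{n}, and I.~Melo, \textit{A brief outline of the top-BESS
model}, arXiv:1108.3916. \\
$[2]$ M.~Gintner, J.~Jur\'a\v{n}, and I.~Melo, Phys. Rev. D \textbf{84}, 035013
(2011). \\
$[3]$ R.~Casalbuoni, S.~De~Curtis, D.~Dominici, and R.~Gatto, Phys. Lett.
\textbf{155B}, 95 (1985). \\
$[4]$ M.~Bando, T.~Kugo, and K.~Yamawaki, Phys. Rep. \textbf{164}, 217 (1988). \\
$[5]$ M.~Gintner and J.~Jur\'a\v{n}, Eur. Phys. J. C \textbf{76}, 651 (2016);
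\textbf{77}, 6(E) (2017). \\
$[6]$ B.~Bellazzini, C.~Cs\'aki, J.~Hubisz, J.~Serra, and J.~Terning,
\textit{Composite Higgs sketch}, arXiv:1205.4032. \\
$[7]$ A.~Falkowski, C.~Grojean, A.~Kami\'nska, S.~Pokorski, and A.~Weiler,
\textit{If no Higgs then what?}, arXiv:1108.1183. \\
$[8]$ S.~Weinberg, Phys. Rev. Lett. \textbf{17}, 616 (1966); Y.~Tomozawa, Nuovo Cimento
A \textbf{46}, 707 (1966). \\
$[9]$ M.~F.~M.~Lutz and E.~E.~Kolomeitsev, Nucl. Phys. \textbf{A730}, 392 (2004);
L.~Roca, E.~Oset, and J.~Singh, Phys. Rev. D \textbf{72}, 014002 (2005). \\
$[10]$ M.~Gintner and J.~Jur\'a\v{n}, Proceedings of ICHEP2020, arXiv:2112.01430.

\end{document}
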